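\documentclass[aps,prd,amsmath,amssymb,nofootinbib,eqsecnum,onecolumn]{revtex4-1}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{On the Equivalence of Integrability for Geodesics and Geodesic Deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobi equation for geodesic deviation is known to be integrable, by means of conserved Wronskians, whenever the geodesic motion is. In this paper we turn this implication into an equivalence. We start from $n$ commuting Wronskians in $n$ dimensions, which need not be linearized charges. From them we construct action--angle variables for the geodesics in any region of bound motion where almost every geodesic has only $n$ independent Jacobi fields of sublinear growth. For analytic data a set of positive measure suffices. The growth condition can be dropped if the Wronskians are invariant under each other's flows and generate bounded orbits. Some such condition is necessary: we exhibit a closed ten-dimensional manifold, and a static spacetime built on it, whose Jacobi equation has a complete set of commuting Wronskians polynomial in the momenta, although the geodesic motion is not integrable.

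\vspace{0.2\baselineskip}\noindent\textbf{Keywords}: Geodesics, Jacobi field, Integrability, Action--angle variables, Lie foliations.
\end{abstract}

\maketitle

\section{Introduction}

Tidal effects in General Relativity are governed by the Jacobi equation, which describes the separation of neighbouring free particles. Since it is the linearization of the geodesic equation, it inherits its symmetries. Caviglia, Zordan and Salmistraro showed that Killing tensors generate Jacobi fields \cite{CZS}, and Ba\.za\'nski obtained Jacobi fields from the Hamilton--Jacobi equation \cite{Baz}. Giachetta, Mangiarotti and Sardanashvily proved that the tangent lift of an integrable system is integrable \cite{GMS}. Cariglia, Houri, Krtou\v{s} and Kubiz\v{n}\'ak \cite{CHKK} gave a covariant form of this principle: $n$ commuting geodesic charges linearize to $n$ commuting conserved Wronskians, so that integrable geodesics imply an integrable Jacobi equation.

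The strongest related results that we know go in the same direction. Meromorphic integrability makes the differential Galois groups of the variational equations of all orders virtually abelian \cite{MR,MRS}. It was recently shown that analytic integrability forces zero topological entropy \cite{LLZ}. In all these works the integrals of the full motion are the input.

Much less is known when the input is linear. A conserved Wronskian is a flow-invariant 1-form on phase space, and such a form need not be closed. Invariants of this kind have been classified for systems already known to be integrable \cite{Bog}, and used for integration by quadratures \cite{Koz}. Bolotin and Kozlov related them to multivalued integrals for geodesic flows on surfaces \cite{BK}. Fr\k{a}czek showed that linear growth of the derivative forces a skew-product structure for ergodic maps of the two-torus \cite{Fra}. We are not aware of a converse to the theorem of \cite{CHKK} in general dimension.

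In this work we prove such a converse. In a region of bound motion that satisfies a nondegeneracy condition on the growth of Jacobi fields, the Jacobi equation is integrable \emph{if and only if} the geodesic motion is (Theorem~\ref{th:twist}). No integral other than the Hamiltonian is assumed, and the distribution defined by the Wronskians is not assumed to be integrable. The proof passes through a second criterion, which needs no nondegeneracy (Theorem~\ref{th:inv}). We also show that the unconditional converse is false (Theorem~\ref{th:ex}). Thus the Jacobi equation is integrable in a strictly larger class of geometries than the one covered by \cite{CHKK}.

The paper is organized as follows. Sec.~\ref{sec:geo} fixes the notation for geodesic motion, and Sec.~\ref{sec:jac} introduces the Wronskians and the shear of the Jacobi system. In Sec.~\ref{sec:int} we recover the geodesic integrals and apply the result to stationary spacetimes. The counterexample is constructed in Sec.~\ref{sec:ex}, and Sec.~\ref{sec:con} contains our conclusions. Two technical lemmas are proved in Appendices~\ref{app:leaf} and~\ref{app:av}.

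\section{Geodesic motion}\label{sec:geo}

Let $\mathcal M$ be an $n$-dimensional manifold with a smooth metric of any signature. On $T^*\mathcal M$, with the zero section removed, we put
\be
H=\tfrac12 g^{ab}p_ap_b\,,\qquad \omega=dx^a\wedge dp_a=d\theta\,,\qquad \theta=-p_a\,dx^a\,.
\ee
Hamiltonian vector fields are defined by $i_{X_F}\omega=dF$. The flow of $X_H$ is $\phi_\tau$, and it preserves the Liouville measure $\vol$. Unless another flow is named, `invariant' and `conserved' refer to $\phi_\tau$.

An invariant open set $U$ is a \emph{bound region} if each of its points has a neighbourhood contained in a compact invariant set $\K\subset U$. The motion is \emph{completely integrable in $U$} if $U$ is fibred by invariant Lagrangian tori. Each torus then has a neighbourhood with action--angle variables $(I_\alpha,\vartheta^\alpha)$ in which $H=H(I)$, and $U$ is a bound region.

Secs.~\ref{sec:jac} and~\ref{sec:int} use only the exactness of $\omega$, and not the form of $H$. They therefore also cover charged particles in a field with a global potential.

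\section{The Jacobi system}\label{sec:jac}

\subsection{Complete sets of Wronskians}

A solution of the Jacobi equation
\be
\frac{D^2n^a}{D\tau^2}+R^a{}_{cbd}\,p^cp^d\,n^b=0
\ee
defines a phase-space vector $N=(n^a,\pi_a)$, with $\pi_a=Dn_a/D\tau$, which evolves as $N(\tau)=d\phi_\tau N(0)$. Every conserved quantity linear in $N$ has the form
\be
w(N)=\omega(V,N)=\tilde n^a\pi_a-\tilde\pi_an^a\,,
\ee
where $V=(\tilde n,\tilde\pi)$ is another solution \cite{CHKK}.

Along a single geodesic such quantities always exist. The content of integrability is that they are given as functions of the position and momentum of the central geodesic. Accordingly, by a \emph{Wronskian} on an invariant open set $U$ we mean a smooth invariant 1-form $w=i_V\omega$. Equivalently, $[X_H,V]=0$.

Wronskians $w_1,\dots,w_n$ form a \emph{complete set} on $U$ if they are independent at each point and commute as observables of the Jacobi system,
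\be
\{w_i,w_j\}=\omega(V_i,V_j)=0\,.
\ee
The $V_i$ then span an invariant Lagrangian distribution $L$, the common kernel of the $w_i$. Cartan's formula and $w_i(V_j)=0$ give
\be\label{bracket}
i_{[V_i,V_j]}\omega=\Lie_{V_i}w_j-\Lie_{V_j}w_i\,.
\ee
The theorem of \cite{CHKK} says that $n$ independent commuting charges $K_i$ yield the complete set $w_i=dK_i$.

\subsection{Shear}

Choose smooth fields $E^i$ spanning a Lagrangian complement of $L$, with $w_j(E^i)=\delta^i_j$. Since the $V_i$ and $w_i$ are invariant,
\be\label{shear}
d\phi_\tau V_i=V_i\,,\qquad d\phi_\tau E^i=E^i+B^{ij}_\tau V_j\,,\qquad B_\tau=\int_0^\tau b\circ\phi_s\,ds\,,
\ee
where $b$ is a smooth matrix function. It is symmetric because $\phi_\tau$ is symplectic. Thus a complete set solves the Jacobi equation by quadratures.

In a bound region $b$ is bounded on each compact invariant set $\K$. By Birkhoff's theorem the \emph{shear}
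\be
S=\lim_{\tau\to+\infty}B_\tau/\tau
\ee
exists almost everywhere and in $L^1(\K)$. It is conserved, but a priori only measurable.

We call a bound geodesic \emph{twisting} if its Jacobi fields with $|N(\tau)|=o(\tau)$ as $\tau\to+\infty$ form a space of dimension exactly $n$. The definition involves neither the Wronskians nor the choice of norm. Where $S$ exists, Eq.~\eqref{shear} shows that this space has dimension $2n-\operatorname{rank}S$. Such a geodesic is therefore twisting if and only if $S$ is invertible, and its bounded Jacobi fields are then exactly those in $L$.

For an integrable system with $w_i=dI_i$ one has $S^{ij}=\pa^2H/\pa I_i\pa I_j$. Hence twisting is Kolmogorov's nondegeneracy condition, stated without reference to actions.

\section{Integrals of motion from the Jacobi system}\label{sec:int}

\subsection{Mutually invariant Wronskians}

We call a complete set \emph{mutually invariant} if $dH$ lies in the span of the $w_i$ and
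\be\label{mutual}
\Lie_{V_i}w_j=0\qquad\text{for all }i,j\,.
\ee
Eq.~\eqref{mutual} holds for linearized charges, and more generally for closed $w_i$. By \eqref{bracket} the $V_i$ then commute. They generate a local action $\psi_v$ of $\R^n$, whose orbits we call \emph{leaves}. A leaf is \emph{bounded} if its closure in $U$ is compact.

\begin{theorem}\label{th:inv}
Given a mutually invariant complete set, every bounded leaf has an invariant neighbourhood carrying a free Hamiltonian action of a torus $T^j$, $j\le n$. The orbits of the torus lie in the leaves, and $H$ is a function of its momenta $I_1,\dots,I_j$. In particular, Liouville tori fill an open dense subset of this neighbourhood. Conversely, every Liouville torus is a bounded leaf of a mutually invariant complete set.
\end{theorem}

The converse follows by taking $w_i=dI_i$. To prove the direct statement, call a function or form \emph{basic} if it is invariant under the $V_i$ and, for a form, annihilated by them. Write $dH=\nu^iw_i$, so that $X_H=\nu^iV_i$. Then $V_iH=0$, and the $\nu^i$ are basic by \eqref{mutual}.

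Eq.~\eqref{mutual} also gives $[V_k,E^i]\in L$. Hence the time-one map $e_a$ of the field $a_iE^i$ sends leaves to leaves. Let $\Sigma$ be the closure of the given leaf. For small $r$ the set
\be\label{nbhd}
\K_r=\bigcup_{|a|\le r}e_a(\Sigma)
\ee
is a compact neighbourhood of $\Sigma$ and a union of leaves. In particular, points with bounded leaves form an open set. The leaf through $y\in\K_r$ is $\R^n/\Lambda_y$, where $\Lambda_y$ is the discrete group of periods $\{v:\psi_vy=y\}$. The essential step is the following lemma, proved in Appendix~\ref{app:leaf}.

\begin{lemma}\label{lem:leaf}
If the leaf through $y$ is bounded, then $\nu(y)$ lies in the real span of $\Lambda_y$.
\end{lemma}

A period of one point of $\Sigma$ is a period of all its points, since $\R^n$ is abelian and the leaves of $\Sigma$ are dense in it (Appendix~\ref{app:leaf}). Let $\ell_1,\dots,\ell_j$ be a basis of this common group. The map $e_a$ is a diffeomorphism between leaves, so it carries the corresponding loops to a basis $\ell_\alpha(y)$ of $\Lambda_y=\pi_1(\R^n/\Lambda_y)$ at $y=e_a(x)$, $x\in\Sigma$.

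For small $r$, $\ell_\alpha(y)$ is uniformly close to $\ell_\alpha$. The groups $\Lambda_y$ are uniformly discrete on $\K_r$, so $\ell_\alpha(y)$ is the only period of $y$ near $\ell_\alpha$. It is therefore well defined and basic. It is smooth near $\Sigma$, because $(a,v)\mapsto e_a\psi_vx$ are local coordinates. The fields
\be
Y_\alpha=\ell^i_\alpha(y)V_i
\ee
thus generate a free action of $T^j$ on a neighbourhood of $\Sigma$ that is a union of leaves.

The form $\beta_\alpha=i_{Y_\alpha}\omega$ is basic. Hence the time-$s$ flow of $Y_\alpha$ pulls $\omega$ back to $\omega+s\,d\beta_\alpha$. At $s=1$ this flow is the identity, so $d\beta_\alpha=0$. Averaging $\theta$ over the torus, we find
\be\label{actions}
\beta_\alpha=dI_\alpha\,,\qquad I_\alpha=\oint p_a\,dx^a\,,
\ee
where the integral is taken over the closed orbit of $Y_\alpha$.

By Lemma~\ref{lem:leaf}, $X_H=\Omega^\alpha Y_\alpha$ with basic frequencies $\Omega^\alpha$. Hence $dH=\Omega^\alpha dI_\alpha$, and locally $H=H(I)$. Near each torus orbit there are generalized action--angle variables $(I,\vartheta,P,Q)$ \cite{Nek}. The functions $I_\alpha$ and $P_s^2+Q_s^2$ are $n$ commuting integrals, and their small regular levels are compact. This proves Theorem~\ref{th:inv}.

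We record one consequence. In this neighbourhood $\phi_\tau$ is the action of the torus element $\tau\Omega$, so
\be\label{rank}
d\phi_\tau=\tau\,d\Omega^\alpha\otimes Y_\alpha+O(1)\,.
\ee
At least $2n-j$ independent Jacobi fields are bounded. A twisting geodesic therefore requires $j=n$.

\subsection{Twisting geodesics}

We now show that \eqref{mutual} and the boundedness of the leaves need not be assumed.

\begin{theorem}\label{th:twist}
Let $U$ be a bound region with a complete set of Wronskians. Suppose that either
\begin{itemize}
\item[(a)] almost every geodesic in $U$ is twisting, or
\item[(b)] $U$ is connected, the metric and the Wronskians are real analytic, and the twisting geodesics have positive measure.
\end{itemize}
Then the geodesic motion is completely integrable in $U$. Its tori are the integral manifolds of $L$, and each $w_i$ is a combination of the linearized actions $dI_\alpha$ with conserved coefficients.
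\end{theorem}

Combined with \cite{CHKK}, this gives the announced equivalence. \emph{If almost every geodesic of a bound region $U$ is twisting, the geodesic motion is completely integrable in $U$ if and only if $U$ is covered by bound regions with complete sets of Wronskians.}

Let $\T$ be the invariant set where $S$ exists and is invertible. In both cases, a function built smoothly (in case (b), analytically) from the data that vanishes almost everywhere on $\T$ vanishes on $U$.

\emph{Step 1: involutivity.} A smooth invariant vector field gives a bounded Jacobi field along every geodesic, so it lies in $L$ at the points of $\T$. We apply this to $X_H$ and to the fields dual to the invariant forms $\Lie_{V_k}w_j$. It follows that, on all of $U$, $dH$ lies in the span of the $w_i$ and
\be\label{A}
\Lie_{V_k}w_j=A_{kj}{}^l\,w_l\,,\qquad [V_k,V_j]=(A_{kj}{}^l-A_{jk}{}^l)V_l\,,
\ee
with conserved coefficients $A_{kj}{}^l$. The second equation is \eqref{bracket}. Thus $L$ is tangent to a foliation.

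\emph{Step 2: the shear is constant along the leaves.} The following lemma is proved in Appendix~\ref{app:av}.

\begin{lemma}\label{lem:av}
Let $\K\subset U$ be compact and invariant. Let $f$ be a bounded invariant measurable function vanishing outside $\K\cap\T$. Then the signed measure $f\,\vol$ is invariant under the flow of each $V_k$.
\end{lemma}

First take for $f$ the indicator function of $\K\cap\T$. The support of $f\,\vol$ is then a compact union of leaves. Hence the leaves through almost all points of $\T$ are bounded. In case (a) the support contains the interior of $\K$, so all leaves are bounded.

Next take $f=S^{ij}$ on $\K\cap\T$, and compare with the first choice. If $\psi_s$ is the flow of $V_k$, we obtain, for each small $s$,
\be\label{Sconst}
S(\psi_sx)=S(x)\qquad\text{for almost every }x\in\K\cap\T\,.
\ee

\emph{Step 3: mutual invariance.} Define $\mathcal S=S^{ij}w_i\otimes V_j$. By \eqref{shear},
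\be
d\phi_\tau N=\tau S^{ij}w_i(N)\,V_j+o(\tau)\,,
\ee
with $V_j$ evaluated at the moving point. The map $\psi_s$ commutes with $\phi_\tau$, has bounded derivative on $\K$, and sends $V_j$ to a combination of the $V_l$ with conserved coefficients. Hence $\psi_s^*\mathcal S=\mathcal S$ wherever $S$ exists. We use \eqref{Sconst} for rational $s$ and differentiate at $s=0$. Almost everywhere on $\T$,
\be
S^{ij}\bigl(\Lie_{V_k}w_i\otimes V_j+w_i\otimes[V_k,V_j]\bigr)=0\,.
\ee
Inserting \eqref{A}, the coefficient of $w_l\otimes V_m$ gives
\be
S^{im}A_{ki}{}^l+S^{lj}(A_{kj}{}^m-A_{jk}{}^m)=0\,.
\ee
Lower $l$ and $m$ with $S^{-1}$, and put $C_{kij}=A_{ki}{}^l(S^{-1})_{lj}$. The equation becomes
\be\label{C}
C_{kba}+C_{kab}=C_{akb}\,.
\ee
Its left side is symmetric in $a,b$, so $C$ is symmetric in its first and last index. For fixed $k,a,b$ let $c_1,c_2,c_3$ be the components whose middle indices are $k,a,b$. Eq.~\eqref{C} and its permutations read
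\be
c_1=c_2+c_3\,,\qquad c_2=c_3+c_1\,,\qquad c_3=c_1+c_2\,.
\ee
They force $c_1=c_2=c_3=0$. Hence $A=0$ almost everywhere on $\T$, and therefore on $U$. The set is mutually invariant.

\emph{Step 4: the leaves are tori.} Let $U_b$ be the open set of points with bounded leaves. Theorem~\ref{th:inv} applies there, and its proof shows that the rank $j$ is locally constant. By \eqref{rank}, $j=n$ on each component of $U_b$ that meets $\T$. On such a component the leaves are the orbits of the torus actions, and \eqref{actions} are action variables. The $w_i$, being basic, are combinations of the $dI_\alpha$ with coefficients depending only on $I$. In case (a) we have $U_b=U$, and the proof is complete.

In case (b), choose a component $U_1$ of $U_b$ that meets $\T$ in positive measure. The determinant of $\pa^2H/\pa I\pa I$ is analytic and not identically zero there. Hence tori with a dense geodesic are dense in $U_1$. Let $y\in U$ be a limit point of $U_1$, and let $\K$ be a compact invariant neighbourhood of $y$. Every such torus that meets $\K$ lies in $\K$. The closure of their union is a compact union of leaves containing $y$, so $y\in U_b$. Thus $U_1$ is open and closed in $U$, and $U_1=U$. This proves Theorem~\ref{th:twist}.

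\subsection{Stationary spacetimes}

In a stationary spacetime, such as the exterior of a rotating black hole, we identify the Killing time $t$ periodically. Orbits with bounded spatial position and momentum then have compact closure, and time-independent Wronskians descend to the quotient.

Consider for example a four-dimensional stationary axisymmetric spacetime. Suppose that a fourth Wronskian completes $dH$, $dp_t$, $dp_\varphi$ in a bound region satisfying (a) or (b). Then the actions \eqref{actions} supply an integral independent of $H$, $p_t$ and $p_\varphi$, which plays the role of Carter's constant. The same conclusion holds without axisymmetry if two Wronskians complete $dH$ and $dp_t$.

Moreover, under these hypotheses integrability at first order settles the deviation equations of all orders. A family of geodesics labelled by $\sigma$ has the form
\be
I=I(\sigma)\,,\qquad \vartheta=\vartheta_0(\sigma)+\tau\,\Omega(I(\sigma))\,.
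\ee
Its Taylor coefficients in $\sigma$ solve the higher-order equations, and all $d^lI_\alpha/d\sigma^l$ are conserved.

\section{An integrable Jacobi system with non-integrable geodesics}\label{sec:ex}

\begin{theorem}\label{th:ex}
There is a closed analytic Riemannian manifold $M$ of dimension ten with the following properties.
\begin{itemize}
\item[(i)] It has ten globally defined commuting Wronskians, polynomial in the momenta. They form a complete set on a dense bound region of full measure, where all Jacobi fields grow at most linearly.
\item[(ii)] Its geodesic flow has no open set fibred by invariant tori. In particular, it does not have ten smooth commuting integrals that are independent at some point.
\end{itemize}
\end{theorem}

We use a two-step nilmanifold. The seven integrals \eqref{seven} below and the obstruction that proves (ii) are due to Butler \cite{But1,But2}. What is new is an algebra for which this obstruction is present but does not affect the Jacobi equation.

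\subsection{The geometry}

Let $\mathfrak v=\R^7$ and $\mathfrak z=\R^3$ have orthonormal bases $a_0,\dots,a_3,b_0,b_1,b_2$ and $c_1,c_2,c_3$. The nonzero brackets are
\be
\begin{aligned}
&[a_3,b_0]=c_1\,,&&[a_2,b_1]=-2c_1\,,&&[a_1,b_2]=c_1\,,\\
&[a_2,b_0]=-c_2\,,&&[a_1,b_1]=2c_2\,,&&[a_0,b_2]=-c_2\,,\\
&[a_0,a_3]=c_3\,,&&[a_1,a_2]=-3c_3\,.
\end{aligned}
\ee
The group is $\mathfrak v\times\mathfrak z$ with product $(x,y)(x',y')=(x+x',y+y'+\frac12[x,x'])$ and the left-invariant metric. Let $M$ be its left quotient by $\Gamma=\mathbb Z^7\times\frac12\mathbb Z^3$.

Let $(p,z)\in\mathfrak v\oplus\mathfrak z$ be the momentum in the left-invariant frame. Define the skew matrix $J=J_z$ by $\langle J u,u'\rangle=\langle z,[u,u']\rangle$. Then $H=\frac12(|p|^2+|z|^2)$ and \cite{Ebe}
\be\label{eom}
\dot x=p\,,\qquad\dot p=Jp\,,\qquad\dot z=0\,.
\ee
The $z_i$ commute with all functions of $(x,p,z)$. For functions of $(p,z)$ we have $\{f,f'\}=-\langle J\pa_pf,\pa_pf'\rangle$. On the covering group the Killing charges $P=p-Jx$ commute with all functions of $(p,z)$, and
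\be\label{PP}
\{\langle P,u\rangle,\langle P,u'\rangle\}=\langle z,[u,u']\rangle
\ee
for constant $u,u'$. They are not single-valued on $M$.

The algebra is designed around the cubic map
\be
k(z)=\sum_{i=0}^3z_1^{3-i}z_2^i\,a_i+z_3\sum_{i=0}^2z_1^{2-i}z_2^i\,b_i\,.
\ee
Put $\delta=z_1z_2'-z_2z_1'$. The $a$--$a$ brackets in $[k(z),k(z')]$ sum to $\delta^3c_3$. The brackets of the $a$-part of $k(z)$ with the $b$-part of $k(z')$ sum to $\delta^2z_3'(z_2c_1-z_1c_2)$. Therefore
\be\label{key}
[k(z),k(z')]=\delta^2\,z\times z'\,.
\ee
The vectors $k(z')$ span $\mathfrak v$, so \eqref{key} implies $J_zk(z)=0$.

At $z_*=(1,0,1)$ the matrix $J$ splits into two tridiagonal blocks. One acts on $(a_0,a_3,b_0)$ with off-diagonal entries of modulus $1,1$. The other acts on $(b_2,a_1,a_2,b_1)$ with entries of modulus $1,3,2$. The eigenvalues of $-J^2$ are thus $0$, which is simple, and $2$ and $7\pm3\sqrt5$, each double. For generic $z$ the kernel of $J$ is therefore $\R k$, and $p$ rotates in three planes with distinct frequencies. We write $p_0$ for the projection of $p$ on $\R k$. It is the time average of $p$.

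\subsection{The Wronskians}

The seven polynomials
\be\label{seven}
z_1\,,\quad z_2\,,\quad z_3\,,\quad\langle k(z),p\rangle\,,\quad|p|^2\,,\quad|Jp|^2\,,\quad|J^2p|^2
\ee
commute with each other and with $H$, because $Jk=0$ and odd powers of $J$ are skew. Their differentials are our first seven Wronskians.

For the other three, put
\be
u_1=\pa_{z_2}k\,,\qquad u_2=\pa_{z_3}k\,,\qquad u_3=\pa_{z_2}\pa_{z_3}k\,.
\ee
The right side of \eqref{key} vanishes to third order on the diagonal $z=z'$. Its scalar product with a fixed vector $z_0$ vanishes to fourth order at $z=z'=z_0$. Differentiating, we obtain
\be\label{iso}
[k,u_s]=0\,,\qquad\langle z,[u_s,u_{s'}]\rangle=0\,.
\ee

Write the characteristic polynomial of $J$ as $\lambda(\lambda^6+\sigma_1\lambda^4+\sigma_2\lambda^2+\sigma_3)$, and let $R=-(J^5+\sigma_1J^3+\sigma_2J)$. For generic $z$ we have $RJp=\sigma_3(p-p_0)$. Define
\be\label{ws}
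w_s=\sigma_3\langle dp-J\,dx,u_s\rangle-\langle dz,[Rp,u_s]\rangle\,,\qquad s=1,2,3\,.
\ee
These forms are polynomial in the momenta. They descend to $T^*M$, since $dx$ does. On the covering group they can be rewritten as
\be\label{cover}
w_s=\sigma_3\langle dP,u_s\rangle+\langle dz,[\sigma_3x-Rp,u_s]\rangle\,.
\ee
The coefficient of $dz$ is conserved. Indeed, by \eqref{eom} its derivative is $\sigma_3[p_0,u_s]$, which vanishes by \eqref{iso}. Thus $w_s$ is a combination of differentials of conserved quantities with conserved coefficients, and so it is invariant. By \eqref{PP}, \eqref{iso} and \eqref{cover}, the $w_s$ commute with each other and with the differentials of \eqref{seven}.

Let $U$ be the set on which the following three conditions hold:
\begin{itemize}
\item $J$ has simple eigenvalues;
\item $p$ has a nonzero component in each of the three planes of rotation;
\item $k,u_1,u_2,u_3$ are linearly independent.
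\end{itemize}
At $z_*$ the last four vectors are $a_0+b_0$, $a_1+b_1$, $b_0$, $b_1$. Hence $U$ is open, dense and of full measure. It is defined by conditions on the integrals \eqref{seven}, which give a proper map, so it is a bound region.

On $U$ the vectors $k,p,J^2p,J^4p$ are independent by a Vandermonde determinant, so the differentials of \eqref{seven} are independent. They contain no $dx$. The $dx$ components of the $w_s$ are the independent vectors $\sigma_3Ju_s$. We thus have a complete set, and \eqref{shear} gives at most linear growth. This proves (i).

\subsection{Non-integrability}

Suppose that an open set $U'\cong T^j\times\text{ball}$ is fibred by invariant tori. The image of $\pi_1(U')$ in $\Gamma$ is abelian. Its projection to $\mathfrak v$ therefore spans a subspace $\mathfrak s$ with $[\mathfrak s,\mathfrak s]=0$.

If $\eta\perp\mathfrak s$, the closed form $\langle\eta,dx\rangle$ is exact on $U'$. Its time average $\langle\eta,p_0\rangle$ along any geodesic in $U'$ then vanishes. Hence $p_0\in\mathfrak s$ at generic points of $U'$, and so $k(z)\in\mathfrak s$ for an open set of $z$. This contradicts \eqref{key}.

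If ten commuting integrals were independent at a point, we could take $H$ as one of them. Sard's theorem and the Liouville--Arnold theorem would then produce such a $U'$. This proves (ii).

The same statements hold for the eleven-dimensional static spacetime $-dt^2+g_M$, with $t$ periodic and $dp_t$ as the additional Wronskian. By Theorems~\ref{th:inv} and~\ref{th:twist}, the complete set constructed here is not mutually invariant, and almost no geodesic is twisting.

\section{Conclusions}\label{sec:con}

We have shown that, for bound twisting motion, integrability of the Jacobi equation and integrability of the geodesics are the same property. Commuting Wronskians are then necessarily combinations of linearized charges, and the charges can be recovered from the periods of the Wronskian flows. Without the twist condition the conclusion survives for mutually invariant sets with bounded leaves, but it fails in general.

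Exactness of $\omega$ is also essential. Take a compact Heisenberg manifold with invariant coframe $\alpha,\beta,\zeta$, where $d\alpha=d\beta=0$ and $d\zeta=-\alpha\wedge\beta$. Choose it so that the field dual to $\alpha$ has irrational slope, and hence a minimal flow \cite{AGH}. On the product with a half-line $s>0$ put $\omega=\alpha\wedge ds+\beta\wedge\zeta$ and $H=s^2/2$. Then $ds,\beta$ is a mutually invariant complete set and all orbits are twisting, yet there are no invariant tori.

Three questions remain open. Our theorems require the Wronskians to be independent throughout the region considered, and say nothing about geodesics that accumulate on the set where they degenerate. The integrals we obtain are smooth functions on phase space, and we have not determined when they come from Killing tensors. Finally, we do not know the lowest dimension in which the converse fails without the twist condition.

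\appendix

\section{Closure of a leaf}\label{app:leaf}

Here we prove Lemma~\ref{lem:leaf}. Let $\Sigma$ be the closure of a bounded leaf. The idea is to model $\Sigma$ on a nilmanifold, on which $\theta$ becomes a linear functional that can be approximated by rational ones.

\subsection{The transverse structure}

We use three results of foliation theory.
\begin{itemize}
\item[(F1)] Suppose that the complete vector fields preserving a foliation of a connected manifold span every tangent space. Then the leaf closures are submanifolds, and on each of them the foliation is a Lie foliation with dense leaves \cite{Mol}.
\item[(F2)] For a Lie foliation with dense leaves on a compact manifold $\Sigma$, there are a simply connected Lie group $G$, a homomorphism $h:\pi_1(\Sigma)\to G$ with dense image, and an $h$-equivariant fibration $D:\tilde\Sigma\to G$ of the universal cover whose fibres are the lifted leaves \cite{Fed,Mol}.
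\item[(F3)] If these leaves have polynomial volume growth, then $G$ is nilpotent \cite{Car}.
\end{itemize}

To apply (F1) we need complete fields. Let $\chi\ge0$ be a bump function supported near $0\in\R^n$, and put
\be
f(y)=\int\chi(a)\,1_{\K_r}(e_ay)\,da\,,
\ee
with $\K_r$ as in \eqref{nbhd}. This function is basic, compactly supported and positive on $\Sigma$. It is smooth, because in a foliated chart $a\mapsto e_ay$ is a local diffeomorphism onto the transversal. The fields $fE^i$ and $fV_i$ are complete on $\{f>0\}$, preserve the foliation and span its tangent spaces. Hence (F1) and (F2) apply to $\Sigma$. The leaves are quotients of $\R^n$, so (F3) applies as well.

Thus $G$ is nilpotent and contractible. Let $q=\dim G$, so that $\dim\Sigma=n+q$. The fibres of $D$ are connected and simply connected. Hence $D$ is a principal $\R^n$-bundle for the action $\psi$, and $\tilde\Sigma$ is contractible.

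The forms $w_i|_\Sigma$ are basic and $h$ has dense image. They therefore lift to $D^*\hat w_i$, where the $\hat w_i$ are left-invariant forms on $G$. These span $\mathfrak g^*$, because the common kernel of the $w_i$ is $L$. The basic functions $H$ and $\nu^i$ are constant on $\Sigma$, so $dH=\nu^iw_i$ gives
\be\label{nuw}
\nu^i\hat w_i=0\,.
\ee

\subsection{The nilpotent model}

Let $\Gamma=\pi_1(\Sigma)$, and let $\Lambda$ be the common group of periods on $\Sigma$. An element of $\ker h$ acts on each fibre of $D$ as a translation by a period. This period does not depend on the fibre, since $\Lambda$ is discrete. Conversely, each period defines such a deck transformation. Hence $\ker h=\Lambda$, and it is central in $\Gamma$.

It follows that $\Gamma$ is finitely generated, torsion-free and nilpotent. By Malcev's theorems \cite[Ch.~II]{Rag}:
\begin{itemize}
\item $\Gamma$ is a cocompact lattice in a simply connected nilpotent Lie group $\N$;
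\item its centre is central in $\N$;
\item $h$ extends to a homomorphism $\rho:\N\to G$;
\item the rational span of $\log\Gamma$ is a rational form of the Lie algebra $\mathfrak n$, and each of its elements has a nonzero integer multiple in $\log\Gamma$.
\end{itemize}
Both $\Sigma$ and $\Gamma\backslash\N$ are closed aspherical manifolds with group $\Gamma$, so $\dim\N=n+q$. The image of $\rho$ is closed and dense, so $\rho$ is onto. Its kernel $\A$ is connected, has dimension $n$, and satisfies $\Gamma\cap\A=\Lambda$. The right action of $\A$ on $\Gamma\backslash\N$ is ergodic, because an invariant function is a function on $G$ invariant under the dense subgroup $h(\Gamma)$.

The quotient by $\Gamma$ of $\{(x,y)\in\N\times\tilde\Sigma:\rho(x)=D(y)\}$ is a bundle with contractible fibres over each of $\Gamma\backslash\N$ and $\Sigma$. Smooth sections give $\Gamma$-equivariant maps
\be
F:\N\to\tilde\Sigma\,,\qquad F':\tilde\Sigma\to\N\,,\qquad D\circ F=\rho\,,\qquad\rho\circ F'=D\,.
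\ee
By compactness both are Lipschitz along the fibres, and $F'\circ F$ moves points a bounded distance along the fibres. For $g\in\A$ define $v(x,g)\in\R^n$ by $F(xg)=\psi_{v(x,g)}F(x)$. With a left-invariant distance $d$ on $\A$ we then have
\be\label{qi}
C^{-1}d(1,g)-C\le|v(x,g)|\le C\,d(1,g)\,.
\ee

By \eqref{qi}, a sufficiently separated subset of a ball of radius $r$ in $\A$ maps injectively to a separated subset of a Euclidean ball of radius $Cr$. Hence the volume growth of $\A$ has degree at most $n$. This degree is the sum of the dimensions of the terms of the lower central series \cite{Gui}, and the first term alone has dimension $n$. Therefore $\A$ is abelian.

Regard elements of $\mathfrak n$ as left-invariant fields, and let $\mathfrak a$ be the Lie algebra of $\A$. For $a\in\mathfrak a$ write $dF(a)=(m(x)a)^iV_i$. Let $\bar m:\mathfrak a\to\R^n$ be the average of $m$ over $\Gamma\backslash\N$ with respect to the invariant probability measure.

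By Birkhoff's theorem $v(x,e^{sa})/s$ converges for almost every $x$. The limit is $\A$-invariant, by \eqref{qi} and because $\A$ is abelian. By ergodicity it equals $\bar ma$. The lower bound in \eqref{qi} now shows that $\bar m$ is an isomorphism.

An element $\ell\in\Lambda$ is central in $\N$, so $F(x\ell)=\ell F(x)=\psi_\ell F(x)$. Iterating, we find $\bar m\log\ell=\ell$. Thus, with $\mathfrak a_0$ the real span of $\log\Lambda$,
\be\label{a0}
\bar m\,\mathfrak a_0=\operatorname{span}_\R\Lambda\,.
\ee

\subsection{Exactness and rationality}

Define $\mu\in\mathfrak n^*$ by letting $\mu(\xi)$ be the average of $F^*\theta(\xi)$ over $\Gamma\backslash\N$. Left-invariant fields preserve the measure. Hence the average of
\be
F^*\omega(\xi,\xi')=\xi\bigl(F^*\theta(\xi')\bigr)-\xi'\bigl(F^*\theta(\xi)\bigr)-F^*\theta([\xi,\xi'])
\ee
is $-\mu([\xi,\xi'])$. This is where exactness is used.

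For $a\in\mathfrak a$ we have $F^*\omega(a,\xi)=(m(x)a)^i\,\hat w_i(\rho_*\xi)$, and the second factor is constant. Therefore
\be\label{pair}
-\mu([a,\xi])=(\bar ma)^i\,\hat w_i(\rho_*\xi)\,.
\ee
Since $\mathfrak a$ is abelian, every $\mu'\in\mathfrak n^*$ defines a pairing $\mu'([a,\xi])$ of $\mathfrak a$ with $\mathfrak n/\mathfrak a$. By \eqref{pair} it has the maximal rank $q$ for $\mu'=\mu$, and hence for all $\mu'$ near $\mu$. For such $\mu'$ the radical
\be
\mathfrak r(\mu')=\{\xi\in\mathfrak n:\mu'([\xi,\mathfrak n])=0\}
\ee
is contained in $\mathfrak a$, has dimension $n-q$, and depends continuously on $\mu'$.

If $\mu'$ is rational, $\mathfrak r(\mu')$ is spanned by rational vectors. Each has a nonzero multiple in $\log(\Gamma\cap\A)=\log\Lambda$, so $\mathfrak r(\mu')\subset\mathfrak a_0$. Letting rational $\mu'$ tend to $\mu$ gives $\mathfrak r(\mu)\subset\mathfrak a_0$.

Finally, \eqref{nuw} and \eqref{pair} say that $\bar m^{-1}\nu\in\mathfrak r(\mu)$. By \eqref{a0}, $\nu$ lies in the real span of $\Lambda$. This proves Lemma~\ref{lem:leaf}.

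\section{Averaging along the geodesic flow}\label{app:av}

Here we prove Lemma~\ref{lem:av}. The argument is a variant of Mautner's \cite{Mau}: a small transverse displacement is sheared by the flow into a finite displacement along $L$.

Let $f$ be as in the lemma and let $u$ be a smooth test function. Since $U$ is a bound region, a neighbourhood of $\K$ lies in a compact invariant set $\K'$. Fix $i$, and let $g_s$ be the flow of $E^i$. For $x\in\K$, large $T$ and $0\le s\le1$, the point $y_s=g_{s/T}x$ lies in $\K'$. Eq.~\eqref{shear} gives
\be\label{curve}
u(\phi_Ty_1)-u(\phi_Tx)=\int_0^1\frac{B^{ij}_T(y_s)}{T}\,(V_ju)(\phi_Ty_s)\,ds+O(1/T)\,,
\ee
uniformly in $x$.

We multiply by $f(x)$, integrate over $x$, and change variables from $x$ to $y_s$. The density of the push-forward of $f\,\vol$ by $g_{s/T}$ tends to $f$ in $L^1$, uniformly in $s$. All other factors are bounded on $\K'$ uniformly in $T$. Hence the left side of \eqref{curve} contributes $o(1)$. Since $B_T/T\to S$ in $L^1(\K')$, the right side contributes
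\be
\int fS^{ij}\,(V_ju)\circ\phi_T\,d\vol+o(1)\,.
\ee
This integral does not depend on $T$, because $fS^{ij}$ and $\vol$ are invariant. Therefore
\be\label{weak}
\int fS^{ij}\,V_ju\,d\vol=0\,.
\ee

Now apply \eqref{weak} to the invariant function equal to $f\,(S^{-1})_{ki}$ where $\|S^{-1}\|\le c$, and to zero elsewhere. Summing over $i$ and letting $c\to\infty$, we get
\be
\int f\,V_ku\,d\vol=0\qquad\text{for all }u\,.
\ee
Cut off $V_k$ outside a neighbourhood of $\K$, so that its flow $\psi_s$ is complete. Applying the last identity to $u\circ\psi_s$ shows that $\int f\,(u\circ\psi_s)\,d\vol$ is constant in $s$. Thus $f\,\vol$ is invariant under $\psi_s$, and so is its support. On that support $\psi_s$ is the flow of $V_k$ itself. This proves Lemma~\ref{lem:av}.

\begin{thebibliography}{99}
\bibitem{CZS} G.~Caviglia, C.~Zordan and F.~Salmistraro, Int. J. Theor. Phys. {\bf 21}, 391 (1982).
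\bibitem{Baz} S.~L.~Ba\.za\'nski, J. Math. Phys. {\bf 30}, 1018 (1989).
\bibitem{GMS} G.~Giachetta, L.~Mangiarotti and G.~Sardanashvily, \emph{Jacobi fields of completely integrable Hamiltonian systems}, arXiv:math-ph/0205026.
\bibitem{CHKK} M.~Cariglia, T.~Houri, P.~Krtou\v{s} and D.~Kubiz\v{n}\'ak, \emph{On integrability of the geodesic deviation equation}, arXiv:1805.07677.
\bibitem{MR} J.~J.~Morales-Ruiz and J.-P.~Ramis, Methods Appl. Anal. {\bf 8}, 33 (2001).
\bibitem{MRS} J.~J.~Morales-Ruiz, J.-P.~Ramis and C.~Sim\'o, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 40}, 845 (2007).
\bibitem{LLZ} F.~Liu, X.~Liu and X.~Zhang, \emph{Analytic Liouville integrable geodesic flow has zero entropy}, arXiv:2610.16640.
\bibitem{Bog} O.~I.~Bogoyavlenskij, Commun. Math. Phys. {\bf 180}, 529 (1996).
\bibitem{Koz} V.~V.~Kozlov, \emph{Tensor invariants and integration of differential equations}, Russ. Math. Surv. {\bf 74}, 111 (2019).
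\bibitem{BK} S.~V.~Bolotin and V.~V.~Kozlov, \emph{Symmetry fields of geodesic flows}, Russ. J. Math. Phys. {\bf 3}, 279 (1995).
\bibitem{Fra} K.~Fr\k{a}czek, \emph{Linear growth of the derivative for measure-preserving diffeomorphisms}, Colloq. Math. {\bf 84/85}, 147 (2000).
\bibitem{Nek} N.~N.~Nekhoroshev, Trans. Moscow Math. Soc. {\bf 26}, 180 (1972).
\bibitem{But1} L.~T.~Butler, \emph{Integrable geodesic flows with wild first integrals: the case of two-step nilmanifolds}, Ergodic Theory Dynam. Systems {\bf 23}, 771 (2003).
\bibitem{But2} L.~T.~Butler, \emph{Zero entropy, non-integrable geodesic flows and a non-commutative rotation vector}, Trans. Amer. Math. Soc. {\bf 355}, 3641 (2003).
\bibitem{Ebe} P.~Eberlein, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 27}, 611 (1994).
\bibitem{AGH} L.~Auslander, L.~Green and F.~Hahn, \emph{Flows on Homogeneous Spaces} (Princeton University Press, 1963).
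\bibitem{Mol} P.~Molino, \emph{\'Etude des feuilletages transversalement complets et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 10}, 289 (1977); \emph{Riemannian Foliations} (Birkh\"auser, 1988), Ch.~4.
\bibitem{Fed} E.~Fedida, C. R. Acad. Sci. Paris {\bf 272}, 999 (1971).
\bibitem{Car} Y.~Carri\`ere, \emph{Feuilletages riemanniens \`a croissance polyn\^omiale}, Comment. Math. Helv. {\bf 63}, 1 (1988).
\bibitem{Rag} M.~S.~Raghunathan, \emph{Discrete Subgroups of Lie Groups} (Springer, 1972).
\bibitem{Gui} Y.~Guivarc'h, Bull. Soc. Math. France {\bf 101}, 333 (1973).
\bibitem{Mau} F.~I.~Mautner, Ann. of Math. {\bf 65}, 416 (1957).
\end{thebibliography}

\end{document}
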